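# Sparse Recovery with Two Moments: Clipped Absolute Deviations and Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate an $s$-sparse vector $\theta_*\in\mathbb R^d$ from $y_i=\langle x_i,\theta_*\rangle+\xi_i$, $i\le N$, where the $x_i$ are heavy-tailed and the independent noise has an arbitrary law. Under a small-ball condition and two moments of $x_i$, we give polynomial-time estimators with error $\sigma\sqrt{s\log(ed/s)/N}$ as soon as $N\gtrsim s\log(ed/s)$. The noise quantile $\sigma$ need not be known, $\theta_*$ need not be bounded, and noiseless recovery is exact. With four moments, the error at confidence $1-6e^{-t}$ has the sub-Gaussian form $\sigma\sqrt{(s\log(ed/s)+t)/N}$ for all $t\le\sqrt{N\log(ed/s)}$. For larger $t$ one more term appears. We show that improving this term beyond logarithmic factors would solve a testing problem that is hard for low-degree polynomials.

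## 1. Introduction

Most guarantees for sparse regression assume light-tailed measurements. This paper asks how much of that assumption an efficient estimator needs. We consider the model

$$y=\langle x,\theta_*\rangle+\xi,\tag{1}$$

where $\theta_*$ has at most $s$ nonzero entries and $\xi$ is independent of $x$. For Gaussian data with noise level $\sigma$, the optimal sample size and the optimal error at confidence $1-e^{-t}$ are (see [4])

$$N\gtrsim s\log(ed/s)+t,\qquad \|\hat\theta-\theta_*\|_2\lesssim\sigma\sqrt{\frac{s\log(ed/s)+t}{N}}.\tag{2}$$

### 1.1 Sparse recovery with few moments

Using the small-ball method [22], Lecué and Mendelson [15] showed that basis pursuit works at the optimal sample size if the coordinates of $x$ have about $\log d$ sub-Gaussian moments. They also showed that basis pursuit needs nearly this many. Fan, Wang and Zhu [12] clipped the data and used four moments, but required $N\gtrsim s^2\log d$ and bounded $\|\theta_*\|_1$.

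Wei [28, Theorem 2.1] obtained the error $\sqrt{s\log(ed)/N}$ for $N\gtrsim s\log(ed)$ with a thresholded Lasso. That theorem, our starting point, assumes bounded kurtosis, more than $20$ moments of $y$ and of the coordinates of $x$, more than $5$ moments of $\xi$, and $\|\theta_*\|_2\le1$. Its bound does not vanish with the noise, and its tail is polynomial.

Later work lowered the number of moments. Liu, Li and Caramanis [18] use four, with an extra logarithmic factor in the sample size that depends on $\|\theta_*\|_2/\sigma$. Zhou, Zhang, Zhang and Wang [29] use more than two, with a sample size governed by the tail index of the design.

The closest result is due to Sasai and Fujisawa [24]. Under bounded kurtosis and restrictions on the size of $\theta_*$, their clipped Huber estimator has error $(1+\sigma)\sqrt{s(\log d+t)/N}$. They leave two questions about tractable estimators:

- Can the dependence on the size of $\theta_*$ be removed, with exact recovery as $\sigma\to0$?
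- Can the product $st$ be replaced by a sum, as in (2)?

### 1.2 High confidence and outliers

Median-of-means procedures give sub-Gaussian deviations in sparse problems [21, 7], but are not known to run in polynomial time. Efficient methods based on filtering work with $N\gtrsim s^2\log d$ samples [3, 8, 24]. For instance, Liu and Novikov [19] tolerate a fraction $\epsilon$ of outliers with error $\sigma\sqrt\epsilon$ when $N\gtrsim s^2\log(d)/\epsilon$. They assume four moments of the coordinates and more than two in every direction.

### 1.3 Our contributions

Write $\ell=\log(ed/s)$, and treat the moment and small-ball constants as fixed.

1. Suppose the covariance is bounded, the coordinates have $q\in[2,4]$ moments, and $o$ samples are replaced adversarially. Theorem 2.1 gives, uniformly over all $s$-sparse signals,
$$\|\hat\theta-\theta_*\|_2\lesssim\sigma\sqrt{\frac{s\ell+(t+o)\big(1+s(\ell/N)^{1-2/q}\big)}{N}},$$
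whenever the square root is below a constant. The noise needs no moments. For independent noise, this answers the first question of [24] already at $q=2$. At $q=4$ it answers the second whenever $t\le\sqrt{N\ell}$ or $N\ge s^2\ell$.
2. For a fixed signal, Theorem 2.2 drops the bound on the covariance. Only coordinate variances and the small-ball condition remain.
3. Theorem 2.3 gives low-degree evidence that, at $q=4$, the remaining term $st/N^{3/2}$ in the squared error is unavoidable in polynomial time.

Several ingredients are borrowed. Clipping comes from [12, 28, 24]. Filtering before minimizing a robust loss comes from [23, 24, 19], and the semidefinite program from [6, 3]. Counting clipped rows as outliers is in the spirit of [19]. Differences of observations are used in [23, 27], deletion of $O(t)$ points to obtain a regular sample in [9, 8], and Lipschitz extensions of losses in [2, 20].

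The main new step is to charge the semidefinite certificate for only $O(t+o)$ rows. The far more numerous clipped rows are controlled by a bound that never has to be certified, and this avoids the requirement $N\gtrsim s^2$.

Section 2 states the results, Section 3 gives an analysis common to both estimators, and Section 4 concludes. The appendices contain the remaining proofs.

## 2. Main Results on Clipped Estimators

Let $(x_i,y_i)_{i\le N}$ be i.i.d. from (1), with $N=2n$. For $i\le n$ put

$$z_i=x_{2i}-x_{2i-1},\qquad b_i=y_{2i}-y_{2i-1},\qquad \zeta_i=\xi_{2i}-\xi_{2i-1}.$$

We write $z,\zeta$ for generic copies, and $C,c$ for absolute constants.

**Assumption 2.1.** There are $q\in[2,4]$, $0<\delta\le K$ and $Q\in(0,1]$ such that:

- **(a)** $\mathbb E|z_j|^q\le K^q$ for every coordinate $j$.
- **(b)** $\Pr(|\langle z,v\rangle|\ge\delta\|v\|_2)\ge Q$ whenever $\|v\|_1\le4\sqrt s\|v\|_2$.
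- **(c)** $\mathbb E\langle z,v\rangle^2\le K^2\|v\|_2^2$ for every $v$.

The noise level is $\sigma=\min\{u\ge0:\Pr(|\zeta|\le u)\ge1/2\}$. It is always finite, it is at most $4\mathbb E|\xi|$, and it is zero when there is no noise.

An adversary who sees everything may replace up to $o\ge0$ of the pairs $(x_i,y_i)$. Bars, as in $\bar z_i$ and $\bar b_i$, mark quantities computed after the replacement. Given $t\ge1$ and $\ell\ge\log(ed/s)$, set

$$k=o+2t,\qquad \tau=K\Big(\frac n\ell\Big)^{1/q},\qquad \Gamma=1+s\Big(\frac\ell n\Big)^{1-2/q},\qquad \varepsilon=\sqrt{\frac{s\ell+k\Gamma}{n}}.$$

Define the clipped vectors by $a_{ij}=\operatorname{sign}(z_{ij})\min(|z_{ij}|,\tau)$, and let $e_i=z_i-a_i$. Both estimators have the form

$$\hat\theta\in\arg\min_\theta\ \frac1nF(\theta)+\lambda\|\theta\|_1,\qquad\lambda=\frac{C_0K\varepsilon}{\sqrt s},\tag{3}$$

with $F$ convex and $C_0$ an absolute constant. Neither uses $\sigma$, $\delta$ or $Q$.

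### 2.1 Uniform recovery and sub-Gaussian deviations

Let $\mathcal S=\{M\succeq0:\operatorname{tr}M\le1,\ \sum_{j,l}|M_{jl}|\le s\}$. Choose weights $w$ that minimize

$$\Phi(w)=\max_{M\in\mathcal S}\sum_{i=1}^n w_i\,\bar a_i^\top M\bar a_i\quad\text{over }w\in[0,1]^n,\ \sum_i(1-w_i)\le k,$$

and take

$$F(\theta)=\sum_{i=1}^n w_i\,|\bar b_i-\langle\bar a_i,\theta\rangle|.\tag{4}$$

The weights solve a semidefinite program, and (3) is then a linear program. An additive error of $nK^2$ in minimizing $\Phi$ changes only the constants below.

**Theorem 2.1.** *There are absolute constants $C_0,c_0,C$ with the following property. Let Assumption 2.1 hold, let $\ell=\log(ed/s)$, and suppose $\varepsilon\le c_0\delta Q/K$. With probability at least $1-6e^{-t}$, simultaneously for all $s$-sparse $\theta_*$ and all replacements, every solution of (3) with the loss (4) satisfies*

$$\|\hat\theta-\theta_*\|_2\le\frac{CK}{\delta^2Q}\,\sigma\varepsilon,\qquad\|\hat\theta-\theta_*\|_1\le\frac{CK}{\delta^2Q}\,\sigma\varepsilon\sqrt s.\tag{5}$$

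For $q=2$, $o=0$ and $t=\ell$, this is the optimal error $\sigma\sqrt{s\ell/N}$ at the optimal sample size. In particular, all $s$-sparse vectors are recovered exactly from $O(s\ell)$ noiseless measurements. By [15], basis pursuit cannot do this under these hypotheses.

The next statement keeps only the kurtosis and non-degeneracy assumptions of [28].

**Corollary 2.1.** *Suppose $\mathbb Ex=0$, and $\mathbb E\langle x,v\rangle^2\ge\kappa$ and $\mathbb E\langle x,v\rangle^4\le\nu$ for all unit $v$. Let $\ell=\log(ed/s)$ and $N\ge C(\nu,\kappa)(s\ell+t+o)$. If $t+o\le\sqrt{N\ell}$ or $N\ge s^2\ell$, then with probability at least $1-6e^{-t}$,*

$$\|\hat\theta-\theta_*\|_2\le C(\nu,\kappa)\,\sigma\sqrt{\frac{s\ell+t+o}{N}}.$$

*Proof.* For unit $v$, $\mathbb E\langle z,v\rangle^2\ge2\kappa$ and $\mathbb E\langle z,v\rangle^4\le8\nu$. By the Paley–Zygmund inequality, Assumption 2.1 holds with $q=4$, $K=(8\nu)^{1/4}$, $\delta=\sqrt\kappa$ and $Q=\kappa^2/(8\nu)$. In either case $k\Gamma=k+ks\sqrt{\ell/n}\le C(k+s\ell)$. ∎

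With $o=\epsilon N$ and $t\le o$, the error $\sigma\sqrt\epsilon$ is reached at $N\gtrsim s^2\ell+s\ell/\epsilon$, compared with $s^2\log(d)/\epsilon$ in [19].

### 2.2 Recovery from coordinate variances alone

Let $\|v\|_\star=\max(\|v\|_2,\|v\|_1/\sqrt s)$ and $\Lambda=3\tau\sqrt s$. Define

$$\psi_i(u)=|\bar b_i-\langle\bar z_i,u\rangle|+\sum_j|\bar e_{ij}||u_j|,\qquad\phi_i(\theta)=\min_u\big\{\psi_i(u)+\Lambda\|\theta-u\|_\star\big\},$$

and take $F=\sum_i\phi_i$. Then (3) is a second-order cone program in $(\theta,u_1,\dots,u_n)$.

**Theorem 2.2.** *Assume only (a), with $q=2$, and (b). Let $\ell=\log(ed/s)+k$ and suppose $\varepsilon\le c_0\delta Q/K$. For each $s$-sparse $\theta_*$, with probability at least $1-6e^{-t}$, this estimator satisfies (5) for all replacements. Here $\varepsilon\le\sqrt{3s\ell/n}$.*

### 2.3 A lower bound for the remaining term

For two laws $\mathbb P_0,\mathbb P_1$ of the sample, let

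$$\operatorname{Adv}_D=\sup\{\mathbb E_1p-\mathbb E_0p:\ p\text{ a polynomial of degree at most }D,\ \mathbb E_0p^2\le1\}.$$

A small value for polylogarithmic $D$ is standard evidence of computational hardness [14], though not a proof of it.

Let $\mathcal C$ be the class of uncontaminated models (1) that satisfy the moment hypotheses of Corollary 2.1 with $\kappa=1$ and $\nu=24$, and have $\mathbb E\xi^2\le2$.

**Theorem 2.3.** *Let $N\ge2$, $s^2\le d$, $D\ge2$, $\beta\in(0,1/2]$ and $10\beta^{-1}\sqrt N\log N\le t\le N$. Suppose $0<\mu\le1/2$ and*

$$\mu^2\le\frac{\beta^2}{160\,D\log N}\cdot\frac{st}{N^{3/2}}.$$

*Then there are laws $\mathbb P_0,\mathbb P_1$ with $\operatorname{Adv}_D\le\beta$ and the following property. If $\Pr(\|\hat\theta-\theta_*\|_2\ge\mu/2)\le e^{-t}$ for every model in $\mathcal C$, then the test $\mathbf 1\{\|\hat\theta\|_2\ge\mu/2\}$ distinguishes $\mathbb P_0$ from $\mathbb P_1$ with both error probabilities at most $\beta$.*

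At $q=4$ and $o=0$, the only term of $\varepsilon^2$ absent from (2) has order $st\sqrt\ell/N^{3/2}$. Theorem 2.3 matches it up to logarithmic factors.

## 3. A Unified Analysis

Fix $\theta_*$, with support $S$. Define

$$h_i(v)=|\zeta_i-\langle a_i,v\rangle|-|\zeta_i|,\qquad R(u)=\mathbb E\big(|\zeta-u|-|\zeta|\big).$$

Since $\zeta$ is symmetric, $R\ge0$. For a set $G\subseteq[n]$ chosen below, we split the excess loss into curvature, fluctuation and bias:

$$\frac{F(\theta_*+v)-F(\theta_*)}n=\mathcal Q(v)+\mathcal M(v)+\mathcal V(v).$$

Here

$$\mathcal Q(v)=\frac1n\sum_{i\in G}R(\langle a_i,v\rangle),\qquad\mathcal M(v)=\frac1n\sum_{i\in G}\big[h_i(v)-R(\langle a_i,v\rangle)\big],$$

and $\mathcal V$ is the remainder.

As in [16, 28], we localize on an intersection of two balls,

$$B_r=\{v:\|v\|_2\le r,\ \|v\|_1\le4\sqrt s\,r\}.$$

If $T$ denotes the unit ball of $\|\cdot\|_\star$, then $B_r\subseteq4rT$.

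**Theorem 3.1.** *Let $r>0$. Suppose that $\mathcal M+\mathcal V\ge-\lambda\sqrt s\,r$ on $B_r$, and that $\mathcal Q(v)>3\lambda\sqrt s\,r$ for all $v\in B_r$ with $\|v\|_2=r$. Then every solution of (3) lies in $\theta_*+B_r$.*

### 3.1 A regular subsample

Let $\eta_i$ be independent random signs and $u_0=K\sqrt{n/(s\ell)}$. For $I\subseteq[n]$ define

$$\begin{aligned}
A_1(I)&=\max_{M\in\mathcal S}\sum_{i\in I}a_i^\top Ma_i, & A_2(I)&=\mathbb E_\eta\sup_{v\in T}\sum_{i\in I}\eta_i\langle a_i,v\rangle,\\
A_3(I)&=\max_{|S'|\le s}\#\{i\in I:e_{i,S'}\ne0\}, & A_4(I)&=\sup_{v\in T}\sum_{i\in I}\big(|\langle a_i,v\rangle|-u_0\big)_+,\\
A_5(I)&=\Big\|\sum_{i\in I}|e_{i,S}|\Big\|_2, & A_6(I)&=\#\{i\in I:\|e_{i,S}\|_2>\tau\sqrt s\}.
\end{aligned}$$

In $A_5$ the absolute value is taken entrywise. Since $vv^\top\in\mathcal S$ for $v\in T$,

$$\sum_{i\in I}\langle a_i,v\rangle^2\le A_1(I)\|v\|_\star^2.\tag{6}$$

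In the following lemmas we assume $\varepsilon\le\delta Q/(250K)$. In particular $\varepsilon\le1$ and $\ell\le n$.

**Lemma 3.1.** *In the setting of Theorem 2.1, with probability at least $1-4e^{-t}$ there is a set $G$, determined by $z_1,\dots,z_n$, such that $|G^c|\le2t$ and*

$$A_1(G)\le CK^2n\Gamma,\qquad A_2(G),\,A_4(G)\le CK\sqrt{ns\ell},\qquad A_3(G)\le Cs\ell.$$

*In the setting of Theorem 2.2 the same holds, with the bounds on $A_3,A_4$ replaced by $A_5(G)\le CK\sqrt{ns\ell}$ and $A_6(G)\le C\ell$.*

### 3.2 Bounding the three terms

**Lemma 3.2.** *Let $\sigma'>0$ satisfy $\Pr(|\zeta|\le\sigma')\ge1/2$, and fix $0<r\le2\sigma'/\delta$. On the event of Lemma 3.1, outside a further event of probability at most $2e^{-t}$,*

$$\mathcal M(v)\ge-CK\varepsilon r\quad(v\in B_r),\qquad\mathcal Q(v)\ge\frac{Q\delta^2r^2}{160\,\sigma'}\quad(v\in B_r,\ \|v\|_2=r).$$

**Lemma 3.3.** *On the event of Lemma 3.1, for either estimator and every replacement, $\mathcal V(v)\ge-CK\varepsilon\|v\|_\star$ for all $v$.*

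*Proof of Theorems 2.1 and 2.2.* Choose $C_0\ge1$ so that Lemmas 3.2 and 3.3 give $\mathcal M+\mathcal V\ge-C_0K\varepsilon r=-\lambda\sqrt s\,r$ on $B_r$. Let $c_0=1/(250C_0)$, so that $\lambda\sqrt s\le\delta Q/250$.

If $\sigma>0$, take $\sigma'=\sigma$ and

$$r=\frac{500\,\sigma'\lambda\sqrt s}{\delta^2Q}\le\frac{2\sigma'}\delta.$$

The lower bound on $\mathcal Q$ equals $\frac{500}{160}\lambda\sqrt s\,r>3\lambda\sqrt s\,r$. Theorem 3.1 now gives (5) with probability at least $1-6e^{-t}$. For Theorem 2.1 the event involves only $(z_i,\zeta_i)_{i\le n}$, $A_1,\dots,A_4$ and $B_r$, so it does not depend on $\theta_*$.

If $\sigma=0$, apply the same argument with $\sigma'=1/j$ for $j=1,2,\dots$. The estimator does not depend on $j$. With probability at least $1-6e^{-t}$, infinitely many of the resulting events occur, and then $\hat\theta=\theta_*$. ∎

## 4. Conclusions

Two moments and a small-ball condition suffice for efficient sparse recovery at the optimal sample size and error rate. Four moments give sub-Gaussian deviations over a range that, by the low-degree evidence, is nearly the largest possible for efficient methods.

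We do not know whether the factor $\Gamma$ is sharp for $q<4$. Our proofs use the independence of the noise, whereas [24] allows some dependence. We also do not treat the single-index model of [28].

## Appendix A. Proof of Theorem 3.1

Let $\mathcal L(v)$ be the objective in (3) at $\theta_*+v$ minus its value at $\theta_*$. It is convex and $\mathcal L(0)=0$. On $B_r$,

$$\|\theta_*+v\|_1-\|\theta_*\|_1\ge\|v\|_1-2\|v_S\|_1\ge\|v\|_1-2\sqrt s\,r.$$

Hence $\mathcal L(v)\ge\mathcal Q(v)+\lambda\|v\|_1-3\lambda\sqrt s\,r$ on $B_r$.

On the boundary of $B_r$, either $\|v\|_1=4\sqrt s\,r$ or $\|v\|_2=r$, and in both cases $\mathcal L(v)>0$. If a minimizer of $\mathcal L$ lay outside $B_r$, the segment joining it to $0$ would contain a boundary point with $\mathcal L\le0$. This is a contradiction. ∎

## Appendix B. Proofs of the Lemmas

Besides the bounded differences inequality, we use three published facts.

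**(F1) Control by two points** [25, Theorem 3.1.1]. Let $Z$ have independent coordinates and let $\Omega$ be a measurable set. Let $f(Z)$ be the minimum, over $Z',Z''\in\Omega$, of $\#\{i:Z_i\notin\{Z_i',Z_i''\}\}$. Then $\Pr(f(Z)\ge m)\le2^{-m}\Pr(Z\in\Omega)^{-2}$.

**(F2) Symmetrization and contraction** [17, Chapters 4 and 6]. For independent $X_i$,

$$\mathbb E\sup_f\pm\sum_i\big(f_i(X_i)-\mathbb Ef_i(X_i)\big)\le2\,\mathbb E\sup_f\sum_i\eta_if_i(X_i).$$

For $L$-Lipschitz functions $\varphi_i$ and bounded $U\subset\mathbb R^n$,

$$\mathbb E\sup_{u\in U}\sum_i\eta_i\varphi_i(u_i)\le L\,\mathbb E\sup_{u\in U}\sum_i\eta_iu_i.$$

**(F3) Functional Hoeffding inequality** [26, Theorem 3.26]. Let $Z=\sup_f\sum_if_i(X_i)$ with independent $X_i$, where $f_i$ takes values in an interval of length $l_{i,f}$. With $V=\sup_f\sum_il_{i,f}^2$, we have $\Pr(Z>\mathbb EZ+2\sqrt{tV})\le e^{-t}$.

### B.1 A maximal inequality

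**Lemma B.1.** *For $j\le p$ let $W_j=\sum_iY_{ij}$. Suppose that for each $j$ the $Y_{ij}$ are independent and centered, with $|Y_{ij}|\le b$ and $\sum_i\mathbb EY_{ij}^2\le b^2\ell$, where $\ell\ge1$. If $\rho\ge\sqrt p\,e^{-\ell}$, then*

$$\mathbb E\sup\{\langle W,v\rangle:\|v\|_2\le1,\ \|v\|_1\le\rho\}\le5b\ell\rho.$$

*Proof.* Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\mathbb Ee^{\pm W_j/b}\le e^\ell$. Thus $\Pr(|W_j|>3b\ell+u)\le2e^{-2\ell-u/b}$. Integrating gives $\mathbb E(|W_j|-3b\ell)_+^2\le4b^2e^{-2\ell}$.

The supremum is at most $3b\ell\rho+\big(\sum_j(|W_j|-3b\ell)_+^2\big)^{1/2}$. Its expectation is therefore at most $3b\ell\rho+2b\sqrt p\,e^{-\ell}\le5b\ell\rho$. ∎

Because $e^{-\ell}\le s/d$, the lemma applies with $(p,\rho)=(d,\sqrt s)$ and with $(p,\rho)=(d^2,s)$.

### B.2 Proof of Lemma 3.1

We first bound the expectations of $A_m:=A_m([n])$. The identity $nK^q=\ell\tau^q$ and (a) give, for each coordinate $j$,

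$$\Pr(|z_j|>\tau)\le\frac\ell n,\quad\mathbb E|e_j|\le\frac{\tau\ell}n\le K\sqrt{\frac\ell n},\quad\mathbb Ee_j^2\le\frac{\tau^2\ell}n,\quad\mathbb Ea_j^4\le\frac{\tau^4\ell}n.\tag{7}$$

Also $\mathbb Ea_j^2\le K^2$, $\tau\le K\sqrt{n/\ell}$, and $s\tau^2\ell=nK^2(\Gamma-1)$.

*The statistic $A_1$.* Every $M\in\mathcal S$ has Frobenius norm at most $1$. Apply Lemma B.1 to the $d^2$ entries of $\sum_i(a_ia_i^\top-\mathbb Eaa^\top)$, with $b=2\tau^2$. This bounds the centered part by $10s\tau^2\ell$ in expectation. Under (c),

$$\mathbb E\,a^\top Ma\le2\,\mathbb E\,z^\top Mz+2\,\mathbb E\,e^\top Me\le2K^2+2s\tau^2\ell/n=2K^2\Gamma.$$

For $q=2$ we have $\mathbb E\,a^\top Ma\le sK^2\le K^2\Gamma$ without (c). In both settings $\mathbb EA_1\le12nK^2\Gamma$.

*The statistic $A_2$.* Apply Lemma B.1 with $Y_{ij}=\eta_ia_{ij}$ and $b=K\sqrt{n/\ell}$. It gives

$$\mathbb EA_2\le5K\sqrt{ns\ell}.\tag{8}$$

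*The statistic $A_3$.* Let $W_j$ be the centered number of $i$ with $|z_{ij}|>\tau$. By (7), $A_3\le s\ell+\sqrt s\sup_{v\in T}\langle W,v\rangle$. Lemma B.1 with $b=1$ gives $\mathbb EA_3\le6s\ell$.

*The statistic $A_4$.* For $v\in T$, (c) and (7) give

$$\mathbb E\big(|\langle a,v\rangle|-u_0\big)_+\le\frac{\mathbb E\langle z,v\rangle^2}{u_0}+\mathbb E|\langle e,v\rangle|\le2K\sqrt{\frac{s\ell}n}.$$

By (F2), the centered part contributes at most $2\,\mathbb EA_2$. Hence $\mathbb EA_4\le12K\sqrt{ns\ell}$.

*The statistics $A_5$ and $A_6$, for $q=2$.* By (7) and independence, $\mathbb EA_5^2\le s(nK^2\ell+nK^2)\le2K^2ns\ell$. Markov's inequality gives $\mathbb EA_6\le n\cdot sK^2/(s\tau^2)=\ell$.

*Choice of $G$.* Each $A_m(I)$ depends only on $(z_i)_{i\in I}$, increases with $I$, and is subadditive. For $A_2$, monotonicity follows from Jensen's inequality.

Let $\Omega$ be the set of samples on which each of the four relevant statistics is at most eight times its expectation. Then $\Pr(\Omega)\ge1/2$. By (F1), with probability at least $1-4\cdot2^{-2t}\ge1-4e^{-t}$, there is a set $G=G'\cup G''$ with $|G^c|\le2t$ such that the sample agrees with an element of $\Omega$ on $G'$ and with an element of $\Omega$ on $G''$. For those four statistics,

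$$A_m(G)\le A_m(G')+A_m(G'')\le16\,\mathbb EA_m.$$

To make the choice measurable, take the first set with $|G^c|\le2t$ that satisfies these four bounds, in a fixed ordering of the subsets of $[n]$. ∎

### B.3 Proof of Lemma 3.2

*Growth of $R$.* By the symmetry of $\zeta$,

$$R(u)=\mathbb E(|u|-|\zeta|)_+=\int_0^{|u|}\Pr(|\zeta|\le\gamma)\,d\gamma.$$

The next step is a weak form of an inequality in [1]. For $0<\gamma\le\sigma'$, let $p_j=\Pr(\xi\in[j\gamma,(j+1)\gamma))$. By Cauchy–Schwarz,

$$\frac12\le\Pr(|\zeta|\le\sigma')\le\sum_{|j-l|\le\sigma'/\gamma+1}p_jp_l\le\frac{5\sigma'}\gamma\sum_jp_j^2\le\frac{5\sigma'}\gamma\Pr(|\zeta|\le\gamma).$$

So $R$ is nondecreasing in $|u|$, and

$$R(u)\ge\frac{u^2}{20\sigma'}\qquad\text{for }|u|\le\sigma'.\tag{9}$$

*The term $\mathcal Q$.* Let $\varphi(u)=\min\{1,(2|u|/\delta-1)_+\}$, which is $(2/\delta)$-Lipschitz. Let $U=\{v\in B_1:\|v\|_2=1\}\subseteq4T$. For $v\in U$, (b) and (7) give

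$$\mathbb E\varphi(\langle a,v\rangle)\ge Q-\frac2\delta\,\mathbb E|\langle e,v\rangle|\ge Q-\frac{8K\varepsilon}\delta.$$

By (F2) and (8),

$$\mathbb E\sup_{v\in U}\Big(\mathbb E\varphi(\langle a,v\rangle)-\frac1n\sum_i\varphi(\langle a_i,v\rangle)\Big)\le\frac{80K\varepsilon}\delta.$$

By the bounded differences inequality, the supremum exceeds its mean by at most $\sqrt{t/(2n)}\le\varepsilon$, with probability at least $1-e^{-t}$. Discarding $G^c$ costs a further $2t/n\le\varepsilon$. Since $\delta\le K$, every $v\in U$ satisfies

$$\frac1n\#\{i\in G:|\langle a_i,v\rangle|\ge\delta/2\}\ge Q-\frac{90K\varepsilon}\delta\ge\frac Q2.$$

Hence $\mathcal Q(rv)\ge\frac Q2R(\delta r/2)$, and (9) gives the stated bound.

*The term $\mathcal M$.* Condition on $z_1,\dots,z_n$, which fixes $G$. The $\zeta_i$ remain independent, and $\mathbb E_\zeta h_i(v)=R(\langle a_i,v\rangle)$. Each $h_i(v)$ is a $1$-Lipschitz function of $\langle a_i,v\rangle$, and $|h_i(v)|\le|\langle a_i,v\rangle|$.

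Let $Z=\sup_{v\in B_r}(-n\mathcal M(v))$. By (F2), $\mathbb E_\zeta Z\le8rA_2(G)$. By (6), fact (F3) applies with $V\le64r^2A_1(G)$. With conditional probability at least $1-e^{-t}$,

$$Z\le8rA_2(G)+16r\sqrt{tA_1(G)}\le CKn\varepsilon r.\qquad∎$$

### B.4 Proof of Lemma 3.3

Let $O\subseteq[n]$ index the differences affected by the adversary, so that $|O|\le o$.

**The loss (4).** Put $J=G\setminus O$. Since $|J^c|\le k$, the indicator of $J$ is a feasible weight vector. Therefore $\Phi(w)\le A_1(G)$, and

$$\sum_iw_i\langle\bar a_i,v\rangle^2\le A_1(G)\|v\|_\star^2.\tag{10}$$

Let $\bar h_i(v)=|\bar b_i-\langle\bar a_i,\theta_*+v\rangle|-|\bar b_i-\langle\bar a_i,\theta_*\rangle|$, so that $|\bar h_i(v)|\le|\langle\bar a_i,v\rangle|$. Then

$$n\mathcal V=\sum_{i\notin J}w_i\bar h_i-\sum_{i\in J}(1-w_i)\bar h_i-\sum_{i\in G\setminus J}h_i+\sum_{i\in J}(\bar h_i-h_i).$$

In each of the first three sums, the coefficients lie in $[0,1]$ and add up to at most $k$. Apply Cauchy–Schwarz, with (10) for the first sum and (6) for the other two, noting that $\bar a_i=a_i$ on $J$. Each of these sums is at most

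$$\sqrt{kA_1(G)}\,\|v\|_\star\le CKn\varepsilon\|v\|_\star$$

in absolute value.

For $i\in J$ we have $\bar b_i-\langle\bar a_i,\theta_*\rangle=\zeta_i+\langle e_i,\theta_*\rangle$. Thus $\bar h_i=h_i$ unless $e_{i,S}\ne0$, whatever the size of $\theta_*$. The absolute value of the last sum is therefore at most

$$2\sum_{i\in G:\,e_{i,S}\ne0}|\langle a_i,v\rangle|\le2\big(u_0A_3(G)+A_4(G)\big)\|v\|_\star\le CK\sqrt{ns\ell}\,\|v\|_\star.$$

Since $\sqrt{ns\ell}\le n\varepsilon$, this proves the claim for (4).

**The loss $\sum_i\phi_i$.** Each $\phi_i$ is convex, is $\Lambda$-Lipschitz for $\|\cdot\|_\star$, and satisfies $\phi_i\le\psi_i$. Put

$$J=\{i\in G\setminus O:\|e_{i,S}\|_2\le\tau\sqrt s\},$$

so that $|J^c|\le k+A_6(G)\le C\ell$. For $i\in J$,

$$|\zeta_i-\langle z_i,v\rangle|\ge|\zeta_i-\langle a_i,v\rangle|-\sum_j|e_{ij}||v_j|.$$

The second term of $\psi_i$ cancels this loss on the coordinates outside $S$. Hence

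$$\psi_i(\theta_*+v)-\psi_i(\theta_*)\ge g_i(v):=h_i(v)-2\sum_{j\in S}|e_{ij}||v_j|.$$

The function $h_i$ is $\tau\sqrt s$-Lipschitz for $\|\cdot\|_\star$. By the definition of $J$, $g_i$ is then $\Lambda$-Lipschitz. The lower bound therefore passes to $\phi_i$:

$$\phi_i(\theta_*+v)\ge\psi_i(\theta_*)+\min_u\big\{g_i(u)+\Lambda\|v-u\|_\star\big\}\ge\phi_i(\theta_*)+g_i(v).$$

For $i\notin J$ we use the Lipschitz bounds on $\phi_i$ and $h_i$. Summing gives

$$n\mathcal V(v)\ge-2A_5(G)\|v\|_2-|J^c|\,(\Lambda+\tau\sqrt s)\|v\|_\star\ge-CK\sqrt{ns\ell}\,\|v\|_\star,$$

because $\ell\tau\sqrt s=K\sqrt{ns\ell}$ when $q=2$. ∎

## Appendix C. Proof of Theorem 2.3

The instance is a hidden-direction mixture of the kind used for outlier-robust estimation in [10, 11, 5]. We show that it is also a large deviation of an uncontaminated model. A related passage from high confidence to robustness appears in [13].

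### C.1 The two laws

Put

$$\alpha=\frac{\beta t}{10N\log N},\qquad L=\frac{(1-\alpha)\mu}\alpha.$$

The hypotheses give $N^{-1/2}\le\alpha\le1/4$. Hence $N\ge16$ and $\mu\le L\le\sqrt N/2$.

Under $\mathbb P_0$ the observations are i.i.d. with $(x,y)\sim\mathcal N(0,I_{d+1})$. This model belongs to $\mathcal C$, with $\theta_*=0$.

Under $\mathbb P_1$, first draw $u=\mathbf 1_S/\sqrt s$ with $S$ a uniformly random set of size $s$. Then draw $N$ independent observations from the following law $P_u$. Take independent $y,Z\sim\mathcal N(0,1)$ and $x'\sim\mathcal N(0,I_d)$, and set

$$g=my+\sqrt{1-\mu^2}\,Z,\qquad x=gu+(I-uu^\top)x'.$$

Here, independently, $m=\mu$ with probability $1-\alpha$ and $m=-L$ with probability $\alpha$.

### C.2 An accurate estimator gives a test

Let $\xi=y-\mu g$. Given $m=\mu$, the pair $(g,\xi)$ has law $\pi_0=\mathcal N(0,1)\otimes\mathcal N(0,1-\mu^2)$. Given $m=-L$, it has a centered Gaussian law $\pi_1$. The covariance of $\pi_1$ has determinant $1-\mu^2\ge3/4$ and trace at most $L^2+1+(1+L/2)^2+1/4\le N$. Thus $\mathrm{KL}(\pi_1\,\|\,\mathcal N(0,NI_2))\le\log N$.

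Let $p=N^{-2}$. Define a model $P_u'$ with $\theta_*=\mu u$ by taking independent

$$g\sim(1-p)\mathcal N(0,1)+p\,\mathcal N(0,N),\qquad\xi\sim(1-p)\mathcal N(0,1-\mu^2)+p\,\mathcal N(0,N),$$

building $x$ from $g$ as above, and setting $y=\mu g+\xi$. Here $\mathbb Eg^2\ge1$, $\mathbb Eg^4\le6$ and $\mathbb E\xi^2\le2$, so $P_u'\in\mathcal C$.

Under $P_u'$, the law of $(g,\xi)$ dominates the measure $(1-p)^2\pi_0+p^2\mathcal N(0,NI_2)$. The log-sum inequality and $(1-p)^2\ge1-\alpha$ give

$$\mathrm{KL}(P_u\|P_u')\le(1-\alpha)\log\frac{1-\alpha}{(1-p)^2}+\alpha\log\frac\alpha{p^2}+\alpha\log N\le5\alpha\log N.$$

For $N$ observations the divergence is thus at most $\beta t/2$.

The event $E=\{\|\hat\theta\|_2<\mu/2\}$ has probability at most $e^{-t}$ under $P_u'^{\otimes N}$. By data processing,

$$P_u^{\otimes N}(E)\le\frac{\beta t/2+\log2}t\le\beta.$$

Averaging over $u$ gives $\mathbb P_1(E)\le\beta$. Also $\mathbb P_0(E^c)\le e^{-t}\le\beta$.

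### C.3 Low-degree polynomials fail

Let $\mathrm{He}_j$ be the probabilists' Hermite polynomials. Put $\gamma_j(y)=\mathbb E[\mathrm{He}_j(g)\mid y]/\sqrt{j!}$ under $P_u$, and $c_j=\mathbb E\gamma_j(y)^2$. Then $c_0=1$, and $c_1=0$ because $\mathbb Em=0$.

The Hermite generating function gives

$$\mathbb E[\mathrm{He}_j(g)\mid y,m]=\mathbb E_Z(my+\mathrm i\mu Z)^j.$$

For $j\ge1$ we have $|m|\ge\mu$, $\mathbb E|m|^j\le2\alpha L^j$ and $\mathbb E(y^2+Z^2)^j=2^jj!$. Therefore

$$c_j\le4\alpha^2(2L^2)^j.\tag{11}$$

The generating function also shows that the orthonormal Hermite polynomial $H_{\mathbf j}$ on $\mathbb R^d$ satisfies

$$\mathbb E[H_{\mathbf j}(x)\mid y,u]=\gamma_{|\mathbf j|}(y)\sqrt{|\mathbf j|!/\mathbf j!}\;u^{\mathbf j}.$$

The responses have the same law under $\mathbb P_0$ and $\mathbb P_1$, and they are independent of $u$. Expand a polynomial in the Hermite basis of $(x_1,\dots,x_N)$, with coefficients depending on the responses. Cauchy–Schwarz and the multinomial theorem give

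$$\operatorname{Adv}_D^2\le\sum_{J=1}^D\mathbb E\langle u,u'\rangle^J\sum_{j_1+\dots+j_N=J}\ \prod_{i=1}^Nc_{j_i},$$

where $u'$ is an independent copy of $u$.

Since $c_1=0$, a nonzero product has $a\le J/2$ positive indices. There are at most $N^a\binom{J-1}{a-1}$ such products for each $a$. By (11) and $N\alpha^2\ge1$, the inner sum is at most $(8L^2\alpha\sqrt N)^J$, and it vanishes for $J=1$.

The overlap $s\langle u,u'\rangle$ is hypergeometric, with $a$-th factorial moment at most $(s^2/d)^a\le1$. Its $J$-th moment is therefore at most the $J$-th Bell number, which is at most $J^J$. Using $L\le\mu/\alpha$, we obtain

$$\operatorname{Adv}_D^2\le\sum_{J\ge2}\rho^J,\qquad\rho=\frac{8D\mu^2\sqrt N}{\alpha s}=\frac{80D\mu^2N^{3/2}\log N}{\beta st}\le\frac\beta2.$$

Hence $\operatorname{Adv}_D^2\le2\rho^2\le\beta^2$. ∎
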